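# The Neumann–Kelvin problem for a three-dimensional surface-piercing ship

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Neumann–Kelvin problem is the classical linear model for the waves made by a ship advancing at constant speed. When the hull pierces the free surface, one has to decide which conditions on the waterline make it well posed. We answer this question in three dimensions for smooth hulls whose waterline has positive curvature, with no restriction on the beam, the flare or the underwater shape. It suffices to prescribe the potential and the elevation on the stern waterline, and nothing can then be prescribed on the bow. With these conditions the evolution problem is well posed at every speed. For the steady problem, uniqueness implies existence and limiting absorption, and uniqueness holds on an open set of speeds that contains all large ones. Without waterline conditions, the homogeneous steady problem has an infinite-dimensional space of solutions at every speed. The main difficulty comes from the two points where the stream is tangent to the waterline. We treat it by coupling two energies that differ by half a derivative.

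## 1. Introduction

### 1.1. The ship wave problem

Consider a ship $\mathcal B\subset\mathbb R^3$ on deep water. In its own frame, it faces a uniform stream of speed $U$ in the direction $e_1$. The undisturbed fluid domain, free surface and wetted hull are
$$
\Omega=\{x_3<0\}\setminus\overline{\mathcal B},\qquad F=\{x_3=0\}\setminus\overline{\mathcal B},\qquad S=\partial\mathcal B\cap\{x_3<0\}.
$$
Let $\mathtt g$ be the gravity and $\kappa=\sqrt{\mathtt g}/U$. After rescaling time and the elevation $\zeta$, the equations linearized about the stream are
$$
\Delta\phi=0\ \text{ in }\Omega,\qquad \phi=\psi\ \text{ on }F,\qquad \partial_n\phi=k\ \text{ on }S, \tag{1.1}
$$
$$
(\partial_t+\partial_1)\psi+\kappa\zeta=0,\qquad (\partial_t+\partial_1)\zeta-\kappa\,\partial_3\phi=0\quad\text{ on }F. \tag{1.2}
$$
Here $n$ points out of the fluid and $k$ is given. Steady forward motion corresponds to $k=-Un_1$. For time-independent solutions, (1.2) reduces to Kelvin's condition $\partial_1^2\phi+\kappa^2\partial_3\phi=0$.

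This model has been a basis for computing wave resistance and ship motions since Brard's work [3]; see [2, 12]. The free surface condition is a differential equation along $F$, and $F$ has a boundary, the waterline $\Gamma$. Supplementary conditions on $\Gamma$ are therefore to be expected.

### 1.2. Related results

A totally submerged body has no waterline. For that case we refer to [12, 18] for the steady problem and to [10] for the Cauchy problem.

In two dimensions the waterline of a body consists of two points. Ursell [21] and Kuznetsov and Maz'ya [11] studied the two scalar conditions that must then be added, and [13] treats a pair of bodies. Gatti and Pierotti [9] solved a three-dimensional problem for a flat obstacle in a rectangular channel, by reducing it to plane problems through a Fourier expansion.

For three-dimensional hulls, Kutta-type conditions at a transom stern are used in computations [19]. Chen [5] showed that the waterline integral in the usual source formulation of the evolution problem diverges where the hull is not vertical. We know of no earlier well-posedness theorem, steady or unsteady, for a bounded three-dimensional hull that pierces the surface with $U\ne0$.

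At zero speed and in two dimensions, Lannes and Ming [14] and Lannes and Paulsen [15] reduced the floating body problem to the free surface. We use the decomposition of [15] into a harmonic extension and a Kirchhoff potential. As in [17], regularity at the contact line is taken from Brown's theorem [4]. The evolution operator is skew-symmetric in those works, and this property is lost when $U\neq0$.

### 1.3. The hull and the waterline conditions

**Assumption 1.1.** The set $\mathcal B$ is open, bounded and smooth, $\Omega$ is connected, and:

1. $\partial\mathcal B$ meets the plane $\{x_3=0\}$ transversally, along $\Gamma$.
2. $\Gamma$ is tangent to $e_1$ at exactly two points $p_\pm$, called the *shoulders*, and its curvature does not vanish there.

The second condition holds for every convex waterline with positive curvature. The shoulders split $\Gamma$ into two open arcs: the bow $\Gamma^{\rm b}$, where $n_1>0$, and the stern $\Gamma^{\rm s}$, where $n_1<0$. We impose
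$$
\psi=\zeta=0\quad\text{on }\Gamma^{\rm s}. \tag{1.3}
$$
Nonzero data in $C_c^\infty(\Gamma^{\rm s})$ reduce to (1.3) by subtracting a smooth extension.

### 1.4. Description of the results and organization of the paper

Section 2 rewrites the problem on $F$. Sections 3 and 4 treat the evolution problem, in a Hilbert space $\mathbb X$ that contains the energy space $H^{1/2}(F)\times L^2(F)$ and coincides with it upstream of the shoulders.

**Theorem 1.2.** *At every speed, the initial value problem for (1.1)–(1.3) is well posed in $\mathbb X$.*

The precise statement is Theorem 4.2. Since the solution is unique, no further data can be assigned on the bow.

The usual energy is dissipated on the bow but produced on the stern, at a rate that it does not control. For the energy that is half a derivative weaker, the stern is harmless and the bow is not. We give the first energy a weight that vanishes linearly at the shoulders, and show that its dissipation controls the bad terms of the second.

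Section 5 concerns the steady problem with Kelvin's radiation condition.

**Theorem 1.3.** *At every speed, the homogeneous steady problem with (1.3) has a finite number $d$ of independent solutions, and the inhomogeneous problem is solvable under at most $d$ linear conditions. The set of speeds where $d=0$ is open and contains all large speeds.*

**Corollary 1.4.** *If no condition is imposed on the waterline, the homogeneous steady problem has an infinite-dimensional space of solutions at every speed.*

These are Theorem 5.4 and Corollary 5.5. Proposition 5.6 shows that steady solutions have locally finite energy, except possibly along the two streamlines that leave the shoulders. We do not prove that the speeds with $d>0$ form a discrete set, and hulls with a sharp stem or a parallel midbody are not covered.

### 1.5. Notations

- The unit of length is chosen so that $\overline{\mathcal B}\subset(-1,1)^3$. Functions are real valued.
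- We fix an arbitrary $\kappa_0>0$. All estimates are uniform for $\kappa\in[0,\kappa_0]$.
- We write $r=\operatorname{dist}(\cdot,\{p_+,p_-\})$, and $\nu$ for the horizontal unit normal to $\Gamma$ pointing out of $F$.
- $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and pairing of $L^2(F)$.
- $H_F^{-1/2}$ is the dual of $H^{1/2}(F)$. It consists of the elements of $H^{-1/2}(\mathbb R^2)$ supported in $\overline F$. No nonzero element of $H^{-1/2}(\mathbb R^2)$ is supported on a smooth curve.
- For a function space $Y$, we set $Y_s=\langle x\rangle^{-s}Y$, where $\langle x\rangle=(1+|x|^2)^{1/2}$.
- The energy space and the weak space are
$$\mathbb E=H^{1/2}(F)\times L^2(F),\qquad \mathbb W=L^2(F)\times H_F^{-1/2}.$$

## 2. Reformulation on the free surface

### 2.1. Dirichlet–Neumann operators and the Kirchhoff potential

For $\psi\in H^{1/2}(F)$, let $\psi^{\mathfrak h}$ be the variational solution of (1.1) with $k=0$, and let $G\psi=\partial_3\psi^{\mathfrak h}|_F$. The Kirchhoff potential $K$ is the variational solution with $\psi=0$. Thus $\phi=\psi^{\mathfrak h}+K$.

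We also use a thin layer. Fix $\delta_0>0$ so small that every horizontal section of $\mathcal B$ at depth at most $\delta_0$ has the two properties of Assumption 1.1. For $\delta\le\delta_0$, let $\Omega_\delta$ and $S_\delta$ be the parts of $\Omega$ and $S$ above the *bottom* $\{x_3=-\delta\}$. Let $\mathcal V$ be the space of functions in $H^1(\Omega_\delta)$ that vanish on the bottom. Denote by $E\psi\in\mathcal V$ the extension of $\psi$ with least Dirichlet integral, and define the isomorphism $\Lambda:H^{1/2}(F)\to H^{-1/2}_F$ by
$$
\langle\Lambda\psi,\varphi\rangle=\int_{\Omega_\delta}\nabla E\psi\cdot\nabla E\varphi .
$$
For a bounded Lipschitz function $w$ on the layer, this gives
$$
\langle[\Lambda,w]\psi,\varphi\rangle=\int_{\Omega_\delta}\nabla w\cdot(E\psi\,\nabla E\varphi-E\varphi\,\nabla E\psi). \tag{2.1}
$$
The next two lemmas are deduced from known elliptic estimates in Appendix A.

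**Lemma 2.1.**

**i.** *One has $\Lambda\psi\in L^2(F)$ if and only if $\psi\in H^1(F)$, with equivalent norms. In this case $\Phi=E\psi$ has a gradient in $L^2(\partial\Omega_\delta)$, and every bounded Lipschitz vector field $Z$ satisfies the Rellich identity*
$$
\int_{\partial\Omega_\delta}\Big(\tfrac12|\nabla\Phi|^2Z\cdot n-(Z\cdot\nabla\Phi)\partial_n\Phi\Big)=\int_{\Omega_\delta}\Big(\tfrac12\operatorname{div}Z\,|\nabla\Phi|^2-\nabla Z(\nabla\Phi,\nabla\Phi)\Big). \tag{2.2}
$$

**ii.** *Let $\mu$ be a measure on $\overline{\Omega_\delta}$ that gives mass at most $\rho^2$ to each ball of radius $\rho\le1$. Then $\int|E\psi|^2d\mu\le C\|\psi\|^2$, with $C$ independent of $\delta$.*

**iii.** *One has $\|[\Lambda,w]\psi\|\le C_\delta\|w\|_{W^{1,\infty}}\|\psi\|$.*

By **i** and duality, $\Lambda$ extends to a map $L^2(F)\to H^1(F)'$. By **iii**, it is bounded in $L^2$ between sets at positive distance.

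**Lemma 2.2.**

**i.** *$G-\Lambda$ is bounded on $L^2(F)$.*

**ii.** *If $\theta\in C_c^\infty(\mathbb R^2)$ and the bounded smooth function $\chi$ have disjoint supports, then $\theta G\chi:L^2_{-3/2}\to L^2$ is compact.*

**iii.** *If $\theta\in C_c^\infty(\mathbb R^2)$ equals $1$ near $\mathbb R^2\setminus F$, then $(1-\theta)(G-|D|):L^2_{-3/2}\to L^2_{3/2}$ is compact. Here $|D|$ acts on the extension by zero.*

**iv.** *If $w$ is a Schwartz function, then $[G,w]:L^2_{-3/2}\to L^2$ is bounded.*

**v.** *The map $k\mapsto\partial_3K|_F$ is bounded from $L^2(S)$ to $L^2_{3/2}$, and $\psi\mapsto\psi^{\mathfrak h}$ is continuous from $L^2_{-3/2}$ to $L^2_{\rm loc}(\overline\Omega)$.*

### 2.2. Abstract form of the equations

With $u=(\psi,\zeta)$, the equations become
$$
\partial_tu+\mathbf Au=f,\qquad \mathbf Au=(\partial_1\psi+\kappa\zeta,\ \partial_1\zeta-\kappa G\psi),\qquad f=(0,\kappa\,\partial_3K). \tag{2.3}
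$$
Let $\mathbf L$ be the same operator with $\Lambda$ in place of $G$. By Lemma 2.2, $\mathbf A-\mathbf L$ is bounded from $\mathbb W$ to $\mathbb E$.

A superscript $\sharp$ refers to the reversed stream, for which $\partial_1$ becomes $-\partial_1$ and the bow and stern are exchanged. The test spaces are
$$
\mathcal D=C_c^\infty\big(\overline F\setminus\overline{\Gamma^{\rm s}}\big)^2,\qquad \mathcal D^\sharp=C_c^\infty\big(\overline F\setminus\overline{\Gamma^{\rm b}}\big)^2 .
$$
The symmetric form $\beta(u,u')=\langle\psi,\zeta'\rangle+\langle\zeta,\psi'\rangle$ identifies $\mathbb W$ with the dual of $\mathbb E$.

**Definition 2.3.** For $u\in\mathbb W_{-3/2}$, we write $\mathbf Au=f$ if $\beta(u,\mathbf A^\sharp u')=\beta(f,u')$ for all $u'\in\mathcal D^\sharp$. The same convention applies to $\mathbf L$ and to (2.3).

This says that the equations hold in distributions on $\mathbb R^2\setminus\overline{\Gamma^{\rm b}}$ after extension by zero. For $u\in H^1(F)^2$, it is equivalent to the equations in $F$ together with (1.3).

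If $\theta$ is smooth and bounded with bounded derivatives, the commutator
$$
[\mathbf L,\theta]u=(\partial_1\theta)u-\kappa\,(0,[\Lambda,\theta]\psi) \tag{2.4}
$$
is bounded on $\mathbb E$ and on $\mathbb W$. We may therefore localize solutions.

## 3. Energy estimates

We prove one estimate upstream of the shoulders and one in $\mathbb W$. Their combination defines the space $\mathbb X$.

### 3.1. A weight adapted to the hull

In the layer, a line parallel to $e_1$ meets $\mathcal B$ in at most one interval. Let $\sigma(x_2,x_3)$ be its midpoint and $\omega(x_2,x_3)$ the square of its half-length. At a point of tangency, a defining function of $\mathcal B$ has a double zero in $x_1$. Malgrange's preparation theorem therefore shows that $\sigma$ and $\omega$ extend smoothly. We take $\sigma$ compactly supported with $|\sigma|<1$, and set
$$
\ell=x_1-\sigma(x_2,x_3).
$$
Near $S_{\delta_0}$, the function $\ell^2-\omega$ defines $\mathcal B$. Hence $n_1$ is the product of $-\ell$ and a smooth positive function. Moreover $|\ell|\le Cr$ everywhere, and $|\ell|$ and $r$ are comparable on $\Gamma$.

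For $0\le c\le c_0$, with $c_0$ small, define
$$
m_c=(1-e^{\ell+c})_+,\qquad \Omega^c=\Omega_\delta\cap\{\ell<-c\},\qquad F^c=F\cap\{\ell<-c\},
$$
and put $m=m_0$. Then
$$
-\partial_1m_c=1-m_c\ \text{ in }\Omega^c,\qquad \Omega^c-he_1\subset\Omega^c\ \text{ for }h\ge0. \tag{3.1}
$$

The vectors $n,\nabla\ell,e_3$ are independent on $S_{\delta_0}\cap\{\ell=0\}$. So there is a smooth vector field with third component $1$ that is tangent to $S$, annihilates $\ell$ for $|\ell|\le2c_0$, and equals $e_3$ outside a compact set. Integrating along it and using the trace inequality gives, for $\varphi$ vanishing on the bottom,
$$
\int_{\Omega^c} m_c\varphi^2\le C\int_{\Omega^c} m_c|\nabla\varphi|^2,\qquad
\frac{\|\varphi\|_{L^2(\Omega^c)}}{\delta}+\frac{\|\varphi\|_{L^2(\partial\Omega^c)}}{\delta^{1/2}}\le C\|\nabla\varphi\|_{L^2(\Omega^c)}. \tag{3.2}
$$
The constant is independent of $c$ and $\delta$.

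### 3.2. The estimate upstream of the shoulders

Define
$$
q_c(\psi)=\min\int_{\Omega^c}m_c|\nabla\varphi|^2,
$$
where $\varphi$ ranges over the functions that are locally $H^1$ in $\overline{\Omega_\delta}\cap\{\ell<-c\}$, equal $\psi$ on $F^c$, and vanish on the bottom. By (3.2) the minimizer exists and is unique. We also write $q_c$ for the associated bilinear form, and set
$$
(u,u')_c=q_c(\psi,\psi')+\int_Fm_c\zeta\zeta',\qquad
\mathcal N_c(\zeta)=\int_{F^c}\zeta^2+\int_{\Gamma^{\rm b}}m_c\nu_1\zeta^2 .
$$

**Proposition 3.1.** *If $\delta$ is small enough in terms of $\kappa_0$, there is $C_1$ such that, for all $u\in\mathcal D$ and $c\in[0,c_0]$,*
$$
(\mathbf Lu,u)_c\ge\tfrac14\mathcal N_c(\zeta)-\tfrac12(u,u)_c-C_1\|\psi\|^2 .
$$

*Proof.* Let $\varphi$ be the minimizer for $\psi$. We have
$$
(\mathbf Lu,u)_c=q_c(\partial_1\psi,\psi)+\int_Fm_c\zeta\partial_1\zeta+\kappa\mathcal R,\qquad \mathcal R=q_c(\psi,\zeta)-\langle\Lambda\psi,m_c\zeta\rangle .
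$$

**Step 1.** *The transport terms.* By (3.1), $\varphi(\cdot-he_1)$ is an admissible extension of $\psi(\cdot-he_1)$. Hence
$$
q_c(\psi)-q_c\big(\psi(\cdot-he_1)\big)\ge\int_{\Omega^c}\big(m_c-m_c(\cdot+he_1)\big)|\nabla\varphi|^2 .
$$
Divide by $h$ and apply Fatou's lemma to get $2q_c(\partial_1\psi,\psi)\ge\int_{\Omega^c}(1-m_c)|\nabla\varphi|^2$. In particular $\varphi\in H^1(\Omega^c)$. Integrating the $\zeta$ term by parts, we obtain
$$
(\mathbf Lu,u)_c\ge\tfrac12\|\nabla\varphi\|_{L^2(\Omega^c)}^2+\tfrac12\mathcal N_c(\zeta)-\tfrac12(u,u)_c+\kappa\mathcal R. \tag{3.3}
$$

**Step 2.** *The coupling term.* Choose a smooth $\widetilde\zeta$ equal to $\zeta$ on $F^c$, with $\|\widetilde\zeta\|\le2\|\zeta\|_{L^2(F^c)}$, and let $z=E\widetilde\zeta$. By minimality, $q_c(\psi,\zeta)=\int m_c\nabla\varphi\cdot\nabla z$. Since $m_c\varphi\in\mathcal V$ extends $m_c\psi$, we also have $\langle\Lambda(m_c\psi),\widetilde\zeta\rangle=\int\nabla(m_c\varphi)\cdot\nabla z$. Therefore
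$$
\begin{aligned}
\mathcal R&=\langle[\Lambda,m_c]\psi,\widetilde\zeta\rangle-\int_{\Omega^c}\varphi\nabla m_c\cdot\nabla z\\
&=\langle[\Lambda,m_c]\psi,\widetilde\zeta\rangle+\int_{\Omega^c}z\,(\nabla m_c\cdot\nabla\varphi+\varphi\Delta m_c)-\int_{\partial\Omega^c}z\varphi\,\partial_nm_c .
\end{aligned}
$$
Apply Lemma 2.1.ii to the measure $\delta^{-1}dx$ and to the surface measure of $\partial\Omega^c$. This gives
$$
\delta^{-1/2}\|z\|_{L^2(\Omega_\delta)}+\|z\|_{L^2(\partial\Omega^c)}\le C\|\widetilde\zeta\|.
$$
Together with (3.2) and Lemma 2.1.iii, it yields
$$
|\mathcal R|\le\big(C_\delta\|\psi\|+C_0\delta^{1/2}\|\nabla\varphi\|_{L^2(\Omega^c)}\big)\|\zeta\|_{L^2(F^c)},
$$
with $C_0$ independent of $\delta$ and $c$. Choose $\delta$ with $\kappa_0C_0\delta^{1/2}\le1/4$ and use Young's inequality in (3.3). ∎

We now fix $\delta$ so that the proposition holds for both directions of the stream.

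### 3.3. The estimate in the weak space

We equip $\mathbb W$ with the scalar product $(u,u')_{\mathbb W}=\langle\psi,\psi'\rangle+\langle\Lambda^{-1}\zeta,\zeta'\rangle$. Choose $c_1>0$ such that $m\ge2c_1r$ on $\Gamma^{\rm b}$, and define
$$
Q=\{x\in\overline F:m\ge c_1r\},\qquad \mathcal N(\zeta)=\int_Q\zeta^2+\int_{\Gamma^{\rm b}}m\nu_1\zeta^2\le\mathcal N_0(\zeta).
$$
The set $Q$ is compact, contains $\overline{\Gamma^{\rm b}}$, and meets $\{\ell\ge0\}$ only at the shoulders.

**Proposition 3.2.** *There is $C_2$ such that $(\mathbf Lu,u)_{\mathbb W}\ge-C_2\big(\|u\|_{\mathbb W}^2+\mathcal N(\zeta)\big)$ for all $u\in\mathcal D$.*

*Proof.* Let $\eta=\Lambda^{-1}\zeta\in H^1(F)$, $\Phi=E\eta$, and $I=\|u\|^2_{\mathbb W}+\mathcal N(\zeta)$. The terms containing $\kappa$ cancel. Integrating by parts and using (2.2) with $Z=e_1$, we find
$$
(\mathbf Lu,u)_{\mathbb W}=\tfrac12\int_{\Gamma^{\rm b}}\nu_1\psi^2+\int_{\Gamma^{\rm b}}\nu_1\zeta\eta-\tfrac12\int_{S_\delta}n_1|\nabla\Phi|^2. \tag{3.4}
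$$

Set $\widetilde m=(m-c_1r)_++|x_3|$. On $\Gamma$ we have $m\le2\widetilde m$. Since these functions are Lipschitz, $(n_1)_+\le Cm\le C\widetilde m$ on $S_\delta$.

Choose a bounded Lipschitz field $Z_0$ that is tangent to the bottom and has $Z_0\cdot n$ bounded below by a positive constant on $S_\delta\cup F$. One may add a small multiple of $(1+x_3/\delta)e_3$ to an extension of the horizontal part of $n$. Identity (2.2) with $Z=\widetilde mZ_0$ gives
$$
\int_{S_\delta}\widetilde m|\nabla\Phi|^2+\int_F\widetilde m|\nabla\eta|^2\le C\int_F\widetilde m\zeta^2+C\int_{\Omega_\delta}|\nabla\Phi|^2\le CI. \tag{3.5}
$$
This bounds the last term of (3.4) from below.

On $F$, the function $\widetilde m/r$ is bounded and has gradient $O(1/r)$. It is at least $c_1$ on $\Gamma^{\rm b}$. The divergence theorem, Hardy's inequality $\int_F\eta^2/r\le C\|\eta\|^2_{H^{1/2}}$, and (3.5) give
$$
\int_{\Gamma^{\rm b}}\eta^2\le C\int_F\Big(\frac{\eta^2}r+\frac{\widetilde m}r|\eta||\nabla\eta|\Big)\le C\int_F\Big(\frac{\eta^2}r+\widetilde m|\nabla\eta|^2\Big)\le CI.
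$$
Since $\nu_1\le C(m\nu_1)^{1/2}$ on $\Gamma^{\rm b}$, the middle term of (3.4) is $O(I)$. ∎

### 3.4. The space $\mathbb X$

Define a norm on $\mathbb E$ by $|u|^2=\|u\|_{\mathbb W}^2+4C_2(u,u)_0$, and let $|\cdot|_\sharp$ be its analogue for the reversed stream, built on the weight $m^\sharp=(1-e^{-\ell})_+$. Add Propositions 3.1 and 3.2 for the reversed stream. We obtain $\gamma_0$ such that
$$
|(\lambda+\mathbf L^\sharp)u'|_\sharp\ge(\lambda-\gamma_0)|u'|_\sharp\qquad(u'\in\mathcal D^\sharp,\ \lambda>\gamma_0). \tag{3.6}
$$

**Definition 3.3.** The Hilbert space $\mathbb X$ is the dual of $(\mathbb E,|\cdot|_\sharp)$ under $\beta$. Thus it consists of the $u\in\mathbb W$ for which
$$
\|u\|_{\mathbb X}=\sup\{\beta(u,u'):u'\in\mathbb E,\ |u'|_\sharp\le1\}<\infty .
$$

By (3.2), changing $\delta$ replaces $q_0^\sharp$ by an equivalent form. So $\mathbb X$ does not depend on the speed.

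**Lemma 3.4.**

**i.** *One has $\mathbb E\subset\mathbb X\subset\mathbb W$ continuously, and $\|\theta u\|_{\mathbb X}\le C\|\theta\|_{W^{1,\infty}}\|u\|_{\mathbb X}$.*

**ii.** *Let $c>0$. On elements supported in $\{\ell\le-c\}$, the norms of $\mathbb X$ and $\mathbb E$ are equivalent. On elements supported in $\{\ell\ge c\}$, the norms of $\mathbb X$ and $\mathbb W$ are equivalent.*

**iii.** *Every $u\in\mathbb X$ can be written*
$$
\psi=\psi^{\rm e}+\sqrt{m^\sharp}\,\psi^{\rm w},\qquad
\langle\zeta,\varphi|_F\rangle=\int_F\zeta^{\rm e}\varphi+\int_{\Omega_\delta}\sqrt{m^\sharp}\ \mathbf j\cdot\nabla\varphi\quad(\varphi\in\mathcal V),
$$
*where $\psi^{\rm e}\in H^{1/2}(F)$ and $\psi^{\rm w},\zeta^{\rm e},\mathbf j\in L^2$ have norms at most $C\|u\|_{\mathbb X}$.*

*Proof.* We have $\|\cdot\|_{\mathbb W}\le|\cdot|_\sharp\le C\|\cdot\|_{\mathbb E}$. By (3.2), multiplication by $\theta$ is bounded for $|\cdot|_\sharp$. This norm equals the $\mathbb W$ norm on elements supported in $\{\ell\le0\}$, and is equivalent to the $\mathbb E$ norm on elements supported in $\{\ell\ge c/2\}$. Points **i** and **ii** follow by transposition.

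For **iii**, note that
$$
|\langle\psi,\zeta'\rangle|\le C\|u\|_{\mathbb X}\big(\|\zeta'\|_{H_F^{-1/2}}+\|\sqrt{m^\sharp}\zeta'\|\big),\qquad
|\langle\zeta,\varphi|_F\rangle|\le C\|u\|_{\mathbb X}\big(\|\varphi|_F\|+\|\sqrt{m^\sharp}\nabla\varphi\|_{L^2(\Omega_\delta)}\big),
$$
and apply the Hahn–Banach and Riesz theorems. ∎

## 4. Well-posedness of the evolution problem

Existence follows from (3.6) by duality. For uniqueness, the estimates of Section 3 must be extended to weak solutions. Away from the shoulders we use tangential mollification, in the manner of Friedrichs [8] and Lax and Phillips [16]. The shoulders need a separate argument.

### 4.1. Approximation away from the shoulders

**Lemma 4.1.**

**i.** *Suppose that $u,\mathbf Lu\in\mathbb W$ and that $\operatorname{supp}u$ is disjoint from $\overline{\Gamma^{\rm b}}$. Then there are $u_n\in C_c^\infty(F)^2$ with $(u_n,\mathbf Lu_n)\to(u,\mathbf Lu)$ in $\mathbb W^2$.*

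**ii.** *Suppose that $u,\mathbf Lu\in\mathbb E$ and that $\operatorname{supp}u$ is disjoint from $\overline{\Gamma^{\rm s}}$. Then there are $u_n\in\mathcal D$ with $(u_n,\mathbf Lu_n)\to(u,\mathbf Lu)$ in $\mathbb E^2$.*

*Proof.* We begin with **i**. Near $\overline{\Gamma^{\rm b}}$ we have $u=0$ and $\Lambda\psi\in L^2$, so the equations hold on all of $\mathbb R^2$. In particular, $\partial_1\psi\in H^{-1/2}$. In Steps 1–3, Sobolev spaces are taken over $\mathbb R^2$ unless indicated otherwise.

**Step 1.** *A tangential mollifier.* Choose $\varsigma\in C_c^\infty(\mathbb R^2)$ so that $S$ is the graph $x_1=\varsigma(x_2,x_3)$ near $\Gamma\cap\operatorname{supp}u$. Let $\varrho$ be smooth, equal to $1$ near $\operatorname{supp}u$ and outside a compact set, and zero on the part of $\overline{S_\delta}$ where $x_1\ne\varsigma$. Set
$$
H=\varrho\,(x_1-\varsigma),\qquad T=\partial_1H\,\partial_2-\partial_2H\,\partial_1 .
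$$
As $H=0$ on $S_\delta$, the flow of $T$ preserves $\Omega_\delta$, $F$, the bottom, and the area on $F$. Near $\operatorname{supp}u$, the field $T=\partial_2+(\partial_2\varsigma)\partial_1$ commutes with $\partial_1$. For distributions $h$ supported there,
$$
\|h\|_{H^{a+1}}\le C\big(\|h\|_{H^a}+\|\partial_1h\|_{H^a}+\|Th\|_{H^a}\big). \tag{4.1}
$$

Let $\tau_t$ denote composition with the flow, and let $J_\varepsilon=\int\rho_\varepsilon(t)\tau_t\,dt$, where $\rho_\varepsilon$ is a standard even mollifier supported in $[-\varepsilon,\varepsilon]$. The operator $\Lambda_t=\tau_t\Lambda\tau_{-t}$ is the Dirichlet–Neumann operator of a coercive form on $\mathcal V$ whose coefficients are smooth in $t$. So $\Lambda_t:H^{1/2}(F)\to H^{-1/2}_F$ is smooth in $t$ in operator norm.

**Step 2.** *The commutator.* For a fixed small $t_0$, set
$$
\psi_0=\frac1{t_0}\int_0^{t_0}\tau_t\psi\,dt,\qquad\psi_1=-\int_0^{t_0}\Big(1-\frac t{t_0}\Big)\tau_t\psi\,dt .
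$$
Then $\psi=\psi_0+T\psi_1$. Since $T\psi_j\in L^2$ and $\partial_1\psi_j\in H^{-1/2}$, (4.1) gives $\psi_j\in H^{1/2}$. Integration by parts in $t$ yields
$$
[\Lambda,J_\varepsilon]\psi=\int\rho_\varepsilon\,(\Lambda-\Lambda_t)\tau_t\psi_0\,dt-\int\partial_t\big(\rho_\varepsilon\,(\Lambda-\Lambda_t)\big)(\tau_t\psi_1-\psi_1)\,dt .
$$
To justify this formula, first replace $\psi_1$ by $J_h\psi_1$ and then let $h\to0$ in $H^1(F)'$.

Next apply (4.1) to $\tau_t\psi_1-\psi_1$, noting that $T\partial_1\psi_1=\partial_1(\psi-\psi_0)\in H^{-1/2}$. We obtain
$$
\|[\Lambda,J_\varepsilon]\psi\|_{H^{-1/2}}\le C_u\,\varepsilon+C\sup_{|t|\le\varepsilon}\|(\tau_t-1)(\psi-\psi_0)\|_{H^{-1/2}}. \tag{4.2}
$$
The right side tends to zero. Hence $\mathbf LJ_\varepsilon u=J_\varepsilon\mathbf Lu-\kappa(0,[\Lambda,J_\varepsilon]\psi)$ tends to $\mathbf Lu$ in $\mathbb W$.

**Step 3.** *End of the proof of* **i**. By Step 2 we may assume that $Tu\in\mathbb W$. Then (4.1) and the equations give, in this order,
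$$
\psi\in H^{1/2},\qquad \partial_1\zeta\in H^{-1/2},\qquad\zeta\in H^{1/2},\qquad\psi\in H^1 .
$$
A small translation in the direction $e_1$ moves $\operatorname{supp}u$ into the open set $F$. Translating, truncating and mollifying gives approximations in $H^1\times H^{1/2}$. This convergence implies that of $\mathbf Lu_n$ in $\mathbb W$.

**Step 4.** *Proof of* **ii**. A functional on $\mathbb E^2$ that vanishes on the graph of $\mathbf L|_{\mathcal D}$ is given by some $u'\in\mathbb W$ with $\mathbf L^\sharp u'\in\mathbb W$. By the Hahn–Banach theorem, it suffices to show that $\beta(\mathbf Lu,u')=\beta(u,\mathbf L^\sharp u')$.

Take $\theta\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $\overline{\Gamma^{\rm s}}$, with support disjoint from that of $u$. The identity holds for $(1-\theta)u'$, by point **i** for the reversed stream. For $\theta u'$ the supports are separated, and both sides equal $-\kappa\langle\Lambda\psi,\theta\psi'\rangle$. ∎

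### 4.2. Existence and uniqueness

**Theorem 4.2.** *Under Assumption 1.1, the operator $-\mathbf A$ with domain $\{u\in\mathbb X:\mathbf Au\in\mathbb X\}$ generates a strongly continuous semigroup on $\mathbb X$ for every $\kappa\geq 0$. In particular, for $u^{\rm in}\in\mathbb X$ and $k\in L^1_{\rm loc}([0,\infty);L^2(S))$, equation (2.3) has a unique solution $u\in C([0,\infty);\mathbb X)$ with $u(0)=u^{\rm in}$. It satisfies*
$$
\|u(t)\|_{\mathbb X}\le e^{\gamma_1t}\Big(\|u^{\rm in}\|_{\mathbb X}+C\int_0^t\|k\|_{L^2(S)}\Big),
$$
*with $\gamma_1$ and $C$ independent of $\kappa\in[0,\kappa_0]$.*

*Proof.* Since $\mathbf A-\mathbf L$ is bounded on $\mathbb X$, it suffices to treat $\mathbf L$.

**Step 1.** *Existence for the resolvent equation.* Let $f\in\mathbb X$ and $\lambda>\gamma_0$. By (3.6), the functional $(\lambda+\mathbf L^\sharp)u'\mapsto\beta(f,u')$, for $u'\in\mathcal D^\sharp$, is well defined and bounded for $|\cdot|_\sharp$. Extending it gives $u\in\mathbb X$ with
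$$
(\lambda+\mathbf L)u=f,\qquad\|u\|_{\mathbb X}\le(\lambda-\gamma_0)^{-1}\|f\|_{\mathbb X}. \tag{4.3}
$$

In the remaining steps, $u\in\mathbb X$ satisfies $(\lambda+\mathbf L)u=0$ with $\lambda$ large. We show that $u=0$.

**Step 2.** *The upstream estimate for $u$.* Let $0<c\le c_0$. Take $\chi_c=\chi_c(\ell)$ equal to $1$ for $\ell\le-2c/3$ and to $0$ for $\ell\ge-c/3$. By Lemma 3.4 and (2.4), $\chi_cu$ satisfies the hypotheses of Lemma 4.1.ii. Let $u_n=(\psi_n,\zeta_n)\in\mathcal D$ be its approximations.

Let $\varphi_n\in C_c^\infty(F\cap\{\ell>-3c/4\})$ tend to $(1-\chi_c)\psi$ in $L^2$. On $\{\ell<-5c/6\}$, the functions $u_n+(\varphi_n,0)$ and their images under $\mathbf L$ converge in the energy norm to $u$ and $-\lambda u$. For $\lambda\ge1/2$, Proposition 3.1 therefore gives
$$
\limsup_n\mathcal N_c(\zeta_n)\le4C_1\|\psi\|^2. \tag{4.4}
$$

**Step 3.** *Cutting out the shoulders.* Let $0\le\Theta_j\le1$ be a smooth function of $2^jr$, equal to $0$ for $r\le2^{-j-1}$ and to $1$ for $r\ge2^{-j}$. Choose $\chi\in C_c^\infty(\{\ell<0\})$ with $0\le\chi\le1$ and $\chi=1$ near $Q\cap\operatorname{supp}\Theta_j$. Then choose $c$ so small that $\ell\le-2c$ on $\operatorname{supp}\chi$. On that set, $m\le2m_c$.

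We approximate $\chi\Theta_ju$ by $\chi\Theta_ju_n$. We approximate $(1-\chi)\Theta_ju$ by Lemma 4.1.i; after a cutoff, these approximations vanish near $Q$. Apply Proposition 3.2 to the sum and use (4.4). In the limit,
$$
(\lambda-C_2)\|\Theta_ju\|_{\mathbb W}^2\le8C_1C_2\|\psi\|^2+\mathcal F_j,\qquad\mathcal F_j=([\mathbf L,\Theta_j]u,\Theta_ju)_{\mathbb W}. \tag{4.5}
$$
With $\Phi_j=E\Lambda^{-1}(\Theta_j\zeta)$, the flux is
$$
\mathcal F_j=\int_F\Theta_j(\partial_1\Theta_j)\psi^2+\langle\zeta,(\partial_1\Theta_j)\Phi_j\rangle-\kappa\langle[\Lambda,\Theta_j]\psi,\Phi_j\rangle. \tag{4.6}
$$

**Step 4.** *A local bound for $\Phi_j$.* Let $B_j=\Omega_\delta\cap\{r<2^{-j}\}$, for $j$ large. With the notation of Lemma 3.4.iii, set
$$
b_j^2=2^j\int_{F\cap\{r<2^{-j}\}}r|\zeta^{\rm e}|^2+2^j\int_{B_j}r|\mathbf j|^2 .
$$
Then $\sum b_j^2<\infty$. Since $m^\sharp\le Cr$, Hardy's inequality on $F$ gives
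$$
|\langle\zeta,\varphi\rangle|\le C2^{-j/2}b_j\|\nabla\varphi\|_{L^2}\quad\text{for }\varphi\in\mathcal V\text{ supported in }\overline{B_j}. \tag{4.7}
$$

Let $\Phi=E\Lambda^{-1}\zeta$ and $y_j=2^{j/2}\|\nabla\Phi\|_{L^2(B_j)}$. Let $h$ be the harmonic function in $B_j$ that equals $\Phi$ on $\{r=2^{-j}\}$ and has zero Neumann data on $F\cup S$. By (4.7), $\|\nabla(\Phi-h)\|_{L^2(B_j)}\le C2^{-j/2}b_j$.

De Giorgi's estimate applies to $h$ after a bi-Lipschitz flattening and an even reflection. For some $\alpha>0$, it gives
$$
\|\nabla h\|_{L^2(B_{j+N})}\le C2^{-N(1/2+\alpha)}\|\nabla h\|_{L^2(B_j)} .
$$
Hence $y_{j+N}\le C2^{-\alpha N}y_j+C_Nb_j$. Taking $N$ large shows that $\sum y_j^2<\infty$.

Near each shoulder, Poincaré's inequality shows that the means of $\Phi$ on $B_j$ and $B_{j+1}$ differ by at most $Cy_j$. These means are therefore $O(\sqrt j)$. Also, (4.7) and Hardy's inequality $\|\varphi/r\|_{L^2}\le C\|\nabla\varphi\|_{L^2}$ on $\mathcal V$ give
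$$
\|(\Phi-\Phi_j)/r\|_{L^2}+\|\nabla(\Phi-\Phi_j)\|_{L^2}\le C\|(1-\Theta_j)\zeta\|_{H_F^{-1/2}}\le C2^{-j/2}b_j .
$$
Altogether,
$$
\|\nabla\Phi_j\|_{L^2(B_j)}+2^j\|\Phi_j\|_{L^2(B_j)}+2^{j/2}\|\Phi_j\|_{L^2(\partial B_j)}\le C_u2^{-j/2}\sqrt j. \tag{4.8}
$$

**Step 5.** *The flux vanishes along a subsequence.* By Lemma 3.4.iii and Hardy's inequality, $\int_F\psi^2/r<\infty$. So the first term of (4.6) tends to zero. By (4.7) and (4.8), the second is $O(b_j\sqrt j)$.

For the third term, integrate (2.1) by parts:
$$
\langle[\Lambda,\Theta_j]\psi,\Phi_j\rangle=\int_{\Omega_\delta}E\psi\,\big(2\nabla\Theta_j\cdot\nabla\Phi_j+\Phi_j\Delta\Theta_j\big)-\int_{\partial\Omega_\delta}E\psi\ \Phi_j\,\partial_n\Theta_j .
$$
This extends to $\psi\in L^2$ by Lemma 2.1. With $A_j=\{2^{-j-1}\le r\le2^{-j}\}$, put
$$
a_j^2=\int_{\Omega_\delta\cap A_j}\frac{|E\psi|^2}r+\int_{\partial\Omega_\delta\cap A_j}|E\psi|^2 .
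$$
Lemma 2.1.ii gives $\sum a_j^2<\infty$. By (4.8), the third term is $O(a_j\sqrt j)$.

A square-summable sequence satisfies $\liminf\sqrt j\,(a_j+b_j)=0$. Thus $\mathcal F_j\to0$ along a subsequence.

**Step 6.** *Conclusion.* By Step 4, $\Theta_ju\to u$ in $\mathbb W$. So (4.5) gives $(\lambda-C_2-8C_1C_2)\|u\|^2_{\mathbb W}\le0$, and $u=0$ for large $\lambda$.

For all large $\lambda$, the operator $\lambda+\mathbf L$ is therefore bijective and satisfies (4.3). It follows that $\gamma_0+\mathbf L$ is maximal accretive on the Hilbert space $\mathbb X$, and the Lumer–Phillips theorem applies. Duhamel's formula and Lemma 2.2.v give the solution and its bound. If $u\in C([0,\infty);\mathbb X)$ is a weak solution with zero data, then $\int_0^tu$ is a classical solution with zero data, so $u=0$. ∎

## 5. The steady problem

We combine the resolvent of Theorem 4.2 near the ship with the free Kelvin operator far from it. The weighted spaces and the argument by contradiction follow the limiting absorption method of Eidus [7] and Agmon [1]. The resolvent here is not locally compact. Its substitute is the fact that short waves travel only downstream.

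### 5.1. The radiation condition

On $\mathbb R^2$, let $\mathbf A^\circ$ be the operator (2.3) with $|D|$ in place of $G$. For $\lambda>0$, set $R(\lambda)=(\lambda+\mathbf A^\circ)^{-1}$. We keep the notation $\mathbb E,\mathbb W$ for the spaces over $\mathbb R^2$. Two cases are treated together:
$$
s=\tfrac32,\ \lambda\ge0,\qquad\text{or}\qquad s=0,\ \lambda>0 .
$$
Estimates are locally uniform in $\lambda$ in the indicated range. The following lemma is proved in Appendix B.

**Lemma 5.1.** *For $s=3/2$, the family $R(\lambda)$ has a strong limit $R(0)$ as $\lambda\to0^+$. In both cases, $R(\lambda)$ is bounded from $\mathbb W_s$ to $\mathbb W_{-s}$ and from $\mathbb E_s$ to $\mathbb E_{-s}$. It is strongly continuous in $(\lambda,\kappa)$, and so is its transpose.*

*If $g\in\mathbb W_s$ is supported in $\{x_1\ge-3\}$, then each derivative of $R(\lambda)g$ is bounded in $L^2_{-s}(\{x_1<-7/2\})$ by $C\|g\|_{\mathbb W_s}$.*

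For $N\ge1$, let $\vartheta_N\in C_c^\infty(-N-1,N+1)$ equal $1$ near $[-N,N]$, and set $\theta_N=\vartheta_N(x_1)\vartheta_N(x_2)$. If $(\lambda+\mathbf A)u=f$, then $(\lambda+\mathbf A^\circ)(1-\theta_1)u=g$, where
$$
g=(1-\theta_1)f-(\partial_1\theta_1)u+\kappa\big(0,\ (1-\theta_1)(G-|D|)\psi+[|D|,\theta_1]\psi\big). \tag{5.1}
$$

**Definition 5.2.** Let $f\in\mathbb X_s$. A solution $u\in\mathbb X_{\rm loc}\cap\mathbb W_{-s}$ of $(\lambda+\mathbf A)u=f$ is *outgoing* if $(1-\theta_1)u=R(\lambda)g$.

For $\lambda=0$, this says that away from the ship, $u$ is the Kelvin wave field of the sources $g$. The definition does not depend on $\theta_1$, because $R(0)\mathbf A^\circ v=v$ for compactly supported $v$. For $\lambda>0$, every solution in $\mathbb X$ is outgoing.

### 5.2. A compactness property

**Proposition 5.3.**

**i.** *Outgoing solutions satisfy $\|\theta u\|_{\mathbb X}\le C_\theta(\|f\|_{\mathbb X_s}+\|u\|_{\mathbb W_{-s}})$ for every $\theta\in C_c^\infty(\mathbb R^2)$. If $s=0$, this also holds for $\theta=1$.*

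**ii.** *Let $u_j$ be outgoing solutions with data $f_j$ and parameters $(\lambda_j,\kappa_j)$ converging in the allowed range. If $f_j\to0$ in $\mathbb X_s$ and $u_j\rightharpoonup0$ in $\mathbb W_{-s}$, then $u_j\to0$ in $\mathbb W_{-s}$.*

*Proof.* **Step 1.** *Exterior estimates.* The operator $[|D|,\theta_1]$ is bounded on $L^2$. It differs from $\theta_2[|D|,\theta_1]\theta_2$ by an operator with kernel $O(\langle x\rangle^{-3}\langle y\rangle^{-3})$. By Lemma 2.2.iii, we can therefore write
$$
g=(1-\theta_1)f+g_0+g_1 .
$$
Here $g_0$ is supported in $(-3,3)^2$ and satisfies $\|g_0\|_{\mathbb W}\le C\|\theta_2u\|_{\mathbb W}$, while $u\mapsto g_1$ is compact from $\mathbb W_{-s}$ to $\mathbb E_s$. Lemma 5.1 gives
$$
\|u\|_{\mathbb W_{-s}}\le C\big(\|f\|_{\mathbb X_s}+\|\theta_2u\|_{\mathbb W}+\|g_1\|_{\mathbb E_s}\big). \tag{5.2}
$$

By Lemma 3.4.ii, $f$ is the sum of an element of $\mathbb E_s$ and an element of $\mathbb W_s$ supported in $\{x_1\ge-3\}$. Hence, on $\{x_1<-7/2\}$, we have $u=v+v'$ with
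$$
\|v\|_{\mathbb E_{-s}}\le C\big(\|f\|_{\mathbb X_s}+\|g_1\|_{\mathbb E_s}\big),\qquad\|v'\|_{H^2_{-s}}\le C\big(\|f\|_{\mathbb X_s}+\|u\|_{\mathbb W_{-s}}\big). \tag{5.3}
$$

**Step 2.** *Interior estimate.* Let $\gamma\ge\gamma_1+1$, $N\ge4$ and $w=e^{-\gamma x_1}\theta_N$. Then
$$
(\lambda+\gamma+\mathbf A)(wu)=wf+e^{-\gamma x_1}(\partial_1\theta_N)u-\kappa(0,[G,w]\psi),
$$
and Theorem 4.2 gives
$$
\|wu\|_{\mathbb X}\le\|wf\|_{\mathbb X}+\|e^{-\gamma x_1}(\partial_1\theta_N)u\|_{\mathbb X}+\kappa\|(0,[G,w]\psi)\|_{\mathbb X}. \tag{5.4}
$$
The middle term has an upstream part, supported in $\{x_1<-4\}$ and controlled by (5.3). Its downstream part is supported in $\{x_1>4\}$, where the norms of $\mathbb X$ and $\mathbb W$ are equivalent. The last term is controlled by Lemma 2.2.iv.

This proves **i** for compactly supported $\theta$. For $s=0$, use $\vartheta_4(x_1)$ in place of $\theta_N$, together with Lemmas 2.1.iii and 2.2.i. The two remaining half-planes are covered by (5.3) and Lemma 3.4.ii.

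**Step 3.** *The commutator is compact.* In the setting of **ii**, take $N=4$. We claim that $(0,[G,w]\psi_j)\to0$ in $\mathbb X$ for each fixed $\gamma$. By Lemma 2.2.ii and its transpose, we may replace $[G,w]$ by $\theta_5[G,w]\theta_5$.

By **i**, the sequence $\theta_5u_j$ is bounded in $\mathbb X$. In the decomposition of Lemma 3.4.iii, the functions $\psi^{\rm e}_j$ are precompact in $L^2_{\rm loc}$. Since $\psi_j\rightharpoonup0$, it follows that for $c>0$,
$$
\limsup_j\|\theta_5\psi_j\|_{L^2(\{\ell\le4c\})}\le C\sqrt c .
$$
So the part of $\theta_5\psi_j$ cut off to $\{\ell\le4c\}$ contributes $O(\sqrt c)$.

The remaining part is supported in $\{\ell\ge3c\}$. Its image under $\theta_5[G,w]$ tends to zero weakly in $L^2$, hence strongly in $H_F^{-1/2}$. By Lemma 2.2.ii, it tends to zero strongly in $L^2(\{\ell\le2c\})$. By Lemma 3.4, its contribution tends to zero in $\mathbb X$. Letting $c\to0$ proves the claim.

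**Step 4.** *Conclusion.* By (5.3) and Rellich's compactness theorem, $u_j\to0$ locally in the energy norm on $\{x_1<-7/2\}$. Only the downstream term in (5.4) survives in the limit. It is at most $C\gamma e^{-4\gamma}\|u_j\|_{\mathbb W_{-s}}$, with $C$ independent of $\gamma$. Also $\|\theta_2u_j\|_{\mathbb W}\le C\gamma e^{3\gamma}\|wu_j\|_{\mathbb X}$. With (5.2), we obtain
$$
\limsup_j\|u_j\|_{\mathbb W_{-s}}\le C\gamma^2e^{-\gamma}\limsup_j\|u_j\|_{\mathbb W_{-s}} .
$$
Taking $\gamma$ large proves **ii**. ∎

### 5.3. Solvability

Let $d(\kappa)$ be the dimension of the space of outgoing solutions of $\mathbf Au=0$, with $s=3/2$. By Lemma 2.2.v, the source $f=(0,\kappa\partial_3K)$ belongs to $\mathbb E_{3/2}\subset\mathbb X_{3/2}$ for every $k\in L^2(S)$.

**Theorem 5.4.** *Under Assumption 1.1, the following hold.*

**i.** *For every $\kappa>0$, $d(\kappa)$ is finite. The data $f\in\mathbb X_{3/2}$ for which $\mathbf Au=f$ has an outgoing solution form a subspace of codimension at most $d(\kappa)$.*

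**ii.** *If $d(\kappa)=0$, each $f\in\mathbb X_{3/2}$ has a unique outgoing solution, and $\|u\|_{\mathbb W_{-3/2}}\le C\|f\|_{\mathbb X_{3/2}}$. Moreover, $\lambda+\mathbf A$ is invertible on $\mathbb X$ for small $\lambda>0$, and $(\lambda+\mathbf A)^{-1}f\rightharpoonup u$ in $\mathbb W_{-3/2}$ as $\lambda\to0^+$.*

**iii.** *The set $\{\kappa>0:d(\kappa)=0\}$ is open and contains an interval $(0,\kappa_*)$.*

*Proof.* **Step 1.** *Three consequences of Proposition 5.3.* First, weak limits of outgoing solutions with convergent parameters and data are outgoing. This follows from Proposition 5.3.i and Lemma 5.1.

Second, $d(\kappa)<\infty$, since an infinite orthonormal sequence of homogeneous solutions would contradict Proposition 5.3.ii.

Third, let $\lambda>0$ and take $s=0$. If $u_j\rightharpoonup0$ and $(\lambda+\mathbf A)u_j\to0$ in $\mathbb X$, then both parts of the proposition together give $u_j\to0$ in $\mathbb X$. So $\lambda+\mathbf A$ has closed range and finite-dimensional kernel. Its index is constant on $(0,\infty)$, and is zero by Theorem 4.2.

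**Step 2.** *Uniqueness implies existence.* Let $P:\mathbb W_{-3/2}\to\mathbb X_{3/2}$ be a bounded operator of finite rank, possibly zero. Let $0\le\bar\kappa<\kappa_0$, and assume that $(\mathbf A+P)u=0$ has no nonzero outgoing solution at $\kappa=\bar\kappa$. We claim that, for $(\lambda,\kappa)$ near $(0,\bar\kappa)$ with $\lambda,\kappa\ge0$, outgoing solutions satisfy
$$
\|u\|_{\mathbb W_{-3/2}}\le C\|(\lambda+\mathbf A+P)u\|_{\mathbb X_{3/2}}. \tag{5.5}
$$
Otherwise there is a sequence of norm one whose parameters tend to $(0,\bar\kappa)$ and whose right sides tend to zero. Every weak limit is a homogeneous outgoing solution, hence zero. Then $Pu_j\to0$, and Proposition 5.3.ii gives a contradiction.

For small $\lambda>0$, the operator $\lambda+\mathbf A+P$ has index zero on $\mathbb X$ and is injective by (5.5). It is therefore invertible. For $f\in\mathbb X_{3/2}$, the solutions are bounded in $\mathbb W_{-3/2}$. Each weak limit as $\lambda\to0^+$ is an outgoing solution of $(\mathbf A+P)u=f$, and this solution is unique. With $P=0$, we obtain **ii** and the openness in **iii**.

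**Step 3.** *Large speeds.* Let $u$ be an outgoing homogeneous solution at $\kappa=0$. Then $g=-(\partial_1\theta_1)u$ has compact support and $R(0)g=\int_0^\infty g(\cdot-te_1)\,dt$. So $u$ vanishes far upstream. It also vanishes on $\mathbb R^2\setminus\overline F$, and $\partial_1u=0$ on $\mathbb R^2\setminus\overline{\Gamma^{\rm b}}$.

Hence $u$ is supported on $\Gamma$ and the two rays $p_\pm+\mathbb R_+e_1$, which forces $u=0$. Estimate (5.5) with $\bar\kappa=0$ and $P=0$ now gives $d(\kappa)=0$ for small $\kappa$.

**Step 4.** *The codimension.* Suppose that the range has codimension greater than $d=d(\kappa)$. Choose $f_1,\dots,f_d$ independent modulo the range, and continuous functionals $l_1,\dots,l_d$ on $\mathbb W_{-3/2}$ that are independent on the kernel. Set $P=\sum l_i(\cdot)f_i$. Then $\mathbf A+P$ is injective on outgoing solutions but not onto. This contradicts Step 2. ∎

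**Corollary 5.5.** *For every $\kappa>0$, the steady equations (1.1)–(1.2) with $k=0$, with the radiation condition and without (1.3), have an infinite-dimensional space of solutions.*

*Proof.* Extend $h\in C_c^\infty(\Gamma^{\rm s})^2$ linearly to $\widetilde h\in C_c^\infty(\overline F)^2$. Let $f_h\in\mathbb E_{3/2}$ be the result of applying the expression (2.3) for $\mathbf A$ to $\widetilde h$ inside $F$. For $h$ in a subspace of finite codimension, $\mathbf Av=-f_h$ has an outgoing solution $v$, which we choose linear in $h$. Then $\widetilde h+v$ solves the homogeneous equations in $F$ and satisfies the radiation condition.

If $\widetilde h+v=0$, then $v$ is smooth, so it satisfies (1.3) pointwise and $h=0$. The map $h\mapsto\widetilde h+v$ is thus injective. ∎

### 5.4. Local energy of steady solutions

**Proposition 5.6.** *Let $u$ be an outgoing solution of $\mathbf Au=f\in\mathbb E_{3/2}$. Then $\theta u\in\mathbb E$ for every $\theta\in C_c^\infty(\mathbb R^2)$ supported away from the closed rays $p_\pm+\mathbb R_+e_1$.*

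*Proof.* By Lemma 3.4.ii, it suffices to consider a point $x^0\in\overline F$ off the rays with $\ell(x^0)\ge0$. Let
$$
w=e^{-\gamma x_1}a(\ell)b(x_2),\qquad v=wu=(\psi_v,\zeta_v),
$$
where $b$ is a cutoff near $x_2^0$ and $a$ increases from $0$ to $1$ on a bounded interval.

If the line $x_2=x_2^0$ misses $\Gamma$, take $a'$ supported in $(-\infty,0)$. Otherwise take $a'$ supported in $(2c,3c)$, with $c>0$ so small that $a'(\ell)b$ vanishes on $\overline F$. In both cases Lemma 2.2.iv gives $(\gamma+\mathbf A)v\in\mathbb E$.

In the first case $v$ is supported away from $\Gamma$. The transpose of Lemma 2.2.iii gives $(\gamma+\mathbf A^\circ)v\in\mathbb E$, so $v\in\mathbb E$.

In the second case, use the mollifier $J_\varepsilon$ from Lemma 4.1 and set $v_\varepsilon=(1-J_\varepsilon)v$. With $h=(\gamma+\mathbf L)v\in\mathbb E$,
$$
(\gamma+\mathbf L)v_\varepsilon=(1-J_\varepsilon)h+\kappa(0,[\Lambda,J_\varepsilon]\psi_v)=:h_\varepsilon .
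$$
On $\{\ell<c\}$, $h_\varepsilon$ reduces to $-\kappa(0,\Lambda(1-J_\varepsilon)\psi_v)$, whose $L^2$ norm there is at most $C\|v_\varepsilon\|_{\mathbb W}$. By (4.3) and Lemma 3.4, we get $\|v_\varepsilon\|_{\mathbb W}\le C\|h_\varepsilon\|_{\mathbb W}$ if $\gamma$ is large.

Let $z\in H^{a+1/2}$, with $a=0$ on $F$ or $a=-1/2$ on $\mathbb R^2$. Real interpolation between $H^a$ and $H^{a+1}$ shows that $\varepsilon^{-1}\sup_{|t|\le\varepsilon}\|(\tau_t-1)z\|_{H^a}$ is square integrable near $\varepsilon=0$. Applying this to $h$ and to (4.2) shows that $\varepsilon^{-1}\|v_\varepsilon\|_{\mathbb W}$ is square integrable near $0$.

In the coordinates $(x_1-\varsigma,x_2)$, $J_\varepsilon$ is a convolution in the second variable. So the last bound says that
$$
\langle\xi_2\rangle^{1/2}\widehat{\psi_v}\in L^2,\qquad\langle\xi_2\rangle^{1/2}\langle\xi\rangle^{-1/2}\widehat{\zeta_v}\in L^2 .
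$$
Since $\partial_1\psi_v\in H^{-1/2}$, the first property gives $\psi_v\in H^{1/2}$. The equation then gives $\partial_1\zeta_v\in H^{-1/2}$, and the second property gives $\zeta_v\in L^2$. ∎

## Appendix A. Proof of Lemmas 2.1 and 2.2

We use three results on harmonic functions in a bounded Lipschitz domain $O$ with connected boundary. A star denotes the nontangential maximal function.

- **Brown [4].** Suppose that the Dirichlet and Neumann parts of $\partial O$ meet along smooth edges, at interior angles less than $\pi$. For Dirichlet data in $H^1$ and Neumann data in $L^2$, the mixed problem has a solution $v$ with $\|(\nabla v)^*\|_{L^2(\partial O)}$ bounded by the data.
- **Dahlberg [6].** The solution of the Dirichlet problem satisfies $\|v^*\|_{L^2(\partial O)}\le C\|v\|_{L^2(\partial O)}$. By Carleson's lemma, this also bounds $\|v\|_{L^2(\mu)}$ for the measures of Lemma 2.1.ii.
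- **Kenig, Lin and Shen; see [20, Theorem 1.1 and Remark 1.3].** The Dirichlet–Neumann map $\Lambda_O$ of the whole boundary satisfies $\|[\Lambda_O,w]\|_{L^2(\partial O)\to L^2(\partial O)}\le C\|w\|_{C^{0,1}(\partial O)}$.

*Proof of Lemma 2.1.* Cover $\Omega_\delta$, with bounded overlap, by its intersections $O_j$ with vertical circular cylinders. One cylinder contains the hull, and the others are congruent and avoid it. Take a subordinate partition of unity with uniformly bounded derivatives.

Let $v\in\mathcal V$ satisfy $\Delta v\in L^2$ and $\partial_nv\in L^2(S_\delta)$, with either $v|_F\in H^1$ or $\partial_3v|_F\in L^2$. Localize $v$, remove the interior source by a Newtonian potential, and apply Brown's theorem. All edge angles are less than $\pi$ by transversality. Summing over $j$ shows that
$$
\|(\nabla v)^*\|_{L^2(\partial\Omega_\delta)}\ \text{ is bounded by the norms of these data.} \tag{A.1}
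$$
This proves **i**; the bound justifies the divergence theorem in (2.2).

For **ii**, the maximum principle bounds $|E\psi|$ by the extension of $|\psi|$ to $\Omega_{\delta_0}$. We may thus take $\delta=\delta_0$. Let $v\in\mathcal V$ solve $-\Delta v=h$, $\partial_nv=k$ on $S_\delta$, and $v=0$ on $F$. Green's formula reads
$$
\int_{\Omega_\delta}h\,E\psi+\int_{S_\delta}k\,E\psi=-\int_F\psi\,\partial_3v. \tag{A.2}
$$
With (A.1), it gives $\|E\psi\|_{L^2(\Omega_\delta)}+\|E\psi\|_{L^2(S_\delta)}\le C\|\psi\|$. Now apply Dahlberg's estimate on each $O_j$, averaging over the radius to control the lateral boundary, and sum over $j$.

For **iii**, split $w$ by the partition of unity. Each term of (2.1) is then the form of a commutator with $\Lambda_{O_j}$. It is bounded by
$$
C\|w\|_{W^{1,\infty}}\|E\psi\|_{L^2(\partial O_j)}\|E\varphi\|_{L^2(\partial O_j)}.
$$
Sum over $j$ using **ii**. ∎

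*Proof of Lemma 2.2.* Let $v$ be the finite-energy solution in $\Omega$ of $-\Delta v=h$, $\partial_nv=k$, $v|_F=0$, where $h\in L^2$ has bounded support. Locally, (A.1) bounds $\partial_3v$ in $L^2(F)$. Outside a ball, the odd extension of $v$ is harmonic and has no monopole term, so $\nabla^jv=O(|x|^{-2-j})$. Thus $\partial_3v\in L^2_{3/2}$. Taking $h=0$ gives the first statement of **v**. Formula (A.2), written in $\Omega$, gives the second.

Let $\phi^{\rm r}$ be the difference between $\psi^{\mathfrak h}$ and the half-space Poisson integral of $\psi$ extended by zero. It vanishes on $F$, and is bounded in $L^2_{\rm loc}$ by $\|\psi\|_{L^2_{-3/2}}$. Odd reflection gives
$$
|\nabla^j\phi^{\rm r}|\le C\langle x\rangle^{-2-j}\|\psi\|_{L^2_{-3/2}}\quad\text{away from }\overline S .
$$
This proves **iii**. It also gives $\|\psi^{\mathfrak h}\|_{L^2(\Omega_\delta)}\le C\|\psi\|$.

The function $\psi^{\mathfrak h}-E\psi$ is harmonic in the layer, with zero data on $F$ and $S_\delta$. Caccioppoli's inequality and (A.1), applied after a cutoff in $x_3$, bound its normal derivative on $F$ by its $L^2(\Omega_\delta)$ norm. This proves **i**.

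The same argument bounds $\|\theta G(\chi\psi)\|$ by the $L^2$ norm of $(\chi\psi)^{\mathfrak h}$ in a small neighborhood of $\operatorname{supp}\theta$. By **v** and Caccioppoli's inequality, that function is bounded in $H^1$ there by $\|\psi\|_{L^2_{-3/2}}$. Rellich's compactness theorem gives **ii**.

For **iv**, split $w$ into a compactly supported part and a part that vanishes near $\mathbb R^2\setminus F$. The first is handled by Lemma 2.1.iii together with **i** and **ii**. For the second, **iii** and its transpose allow us to replace $G$ by $|D|$. The bound then follows from Calderón's commutator estimate and the decay $|x-y|^{-3}$ of the kernel. ∎

## Appendix B. Proof of Lemma 5.1

The symbol of $\mathbf A^\circ$ has eigenvalues $i(\xi_1\pm\kappa|\xi|^{1/2})$. Its spectral projectors do not depend on $\kappa$, and their entries are homogeneous of degree $0$ or $\pm1/2$. Split $R(\lambda)$ by a smooth frequency cutoff, with the high-frequency part supported in $|\xi|\ge1+4\kappa_0^2$.

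**Step 1.** *High frequencies.* This part equals $\int_0^\infty e^{-\lambda t}\mathcal U(t)\,dt$, where the truncated propagator $\mathcal U(t)$ is uniformly bounded on $\mathbb E$ and $\mathbb W$. Its convolution kernel has phases $(x-te_1)\cdot\xi\pm t\kappa|\xi|^{1/2}$, whose gradients differ from $x-te_1$ by at most $t/4$.

For $x_1\le t/2$, these gradients have size comparable to $|x|+t$. Repeated integration by parts shows that the kernel and all its derivatives are
$$
O\big((|x|+t)^{-N}\big)\quad\text{for every }N,\qquad\text{if }x_1\le t/2\text{ and }|x|+t\ge1/4. \tag{B.1}
$$
This proves the last statement of the lemma for the high-frequency part.

Splitting the source and the target at $|x|\sim t/10$ and using (B.1), we also get $\|\mathcal U(t)\|\le C\langle t\rangle^{-3/2}$ from $\mathbb W_{3/2}$ to $\mathbb W_{-3/2}$, and likewise for $\mathbb E$. The integral therefore converges uniformly for $\lambda\ge0$. For $s=0$ it converges because $\lambda>0$. Strong continuity follows by dominated convergence.

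**Step 2.** *Low frequencies.* For $s=0$, this part is a bounded Fourier multiplier with compact support, and there is nothing to prove. For $s=3/2$, decompose it into dyadic pieces $|\xi|\sim\rho$ and set $\xi=\rho\eta$. The kernel of each piece is a finite sum of terms
$$
O(\rho^{1/2})\int e^{i\rho x\cdot\eta}\frac{a(\eta)}{\lambda/\rho+ip(\eta)}\,d\eta,\qquad p=\eta_1\pm\kappa\rho^{-1/2}|\eta|^{1/2},
$$
where $a$ is a fixed smooth function supported in an annulus.

We claim that these integrals are uniformly bounded. This is clear where $|p|$ is bounded below, and in particular when $\kappa\rho^{-1/2}$ is large. At a zero of $p$ we have
$$
\partial_{\eta_1}p=1-\frac{\eta_1^2}{2|\eta|^2}\ge\frac12 .
$$
So the zero set is locally a graph $\eta_1=h(\eta_2)$. Replacing $p$ by its linearization in $\eta_1$ at $h(\eta_2)$ changes the integrand by a bounded function. The resulting $\eta_1$-integral is the convolution of an integrable function with a bounded one-sided exponential. This proves the claim. Using $p$ as a coordinate also shows that each integral extends continuously to $\lambda=0$ and is continuous in $(\lambda,\kappa)$.

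Summing over $\rho$, the low-frequency kernel and all its derivatives are bounded, and pointwise continuous in $(\lambda,\kappa)$. Since $\langle x\rangle^{-3/2}\in L^2(\mathbb R^2)$, they define Hilbert–Schmidt operators from $L^2_{3/2}$ to $L^2_{-3/2}$ that depend continuously on the parameters. This gives all the statements for the low-frequency part. The transpose is the same operator for the reversed stream. ∎
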